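# Exact rates for almost lossless analog compression with uniformly Hölder decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutman and Śpiewak bounded the analog compression rates of a subshift of $[0,1]^{\mathbb Z}$ with $(L,\alpha)$-Hölder decoders. Their lower bound uses metric mean dimension and their upper bound uses mean box dimension. For Borel compressors we determine these rates exactly as $L\to\infty$, for every subshift, every $\alpha$ and every $\ell^p$ norm. For linear compressors in the Euclidean norm, we halve the constant in their bound on the worst-case rate and replace mean box dimension by a smaller invariant. The new bound is sharp for every $\alpha$. In the supremum norm we show that the factor 2 is necessary, even for a single known ergodic source and any error probability below 1.

## 1. Introduction

### 1.1 Setting

Logarithms are in base 2. On $\mathbb R^n$, let $|\cdot|_p$ be the usual $\ell^p$ norm and $\|\cdot\|_p=n^{-1/p}|\cdot|_p$ the normalized one. Thus $\|\cdot\|_p$ increases with $p$.

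Let $S\subset[0,1]^{\mathbb Z}$ be a subshift, that is, a nonempty closed set invariant under the shift $\sigma$. Let $\mathcal P(S)$ be its set of invariant probability measures. Write $\pi_nx=(x_0,\dots,x_{n-1})$ and $\mu_n=(\pi_n)_*\mu$.

A *code* is a pair of maps $f:[0,1]^n\to[0,1]^k$ and $g:[0,1]^k\to[0,1]^n$. Its error under $\mu$ is $\mu_n\{u:g(f(u))\ne u\}$. The rate $\mathrm r_{\mathcal C-\mathcal D}(\mu,\varepsilon)$ is the upper limit, as $n\to\infty$, of the least $k/n$ for which a code with $f\in\mathcal C$, $g\in\mathcal D$ has error at most $\varepsilon$. For $\mathrm r_{\mathcal C-\mathcal D}(S,\varepsilon)$, one code must work for all $\mu\in\mathcal P(S)$.

The compressor classes are the Borel maps $\mathcal B$ and the linear maps $\mathrm{LIN}$. The decoder class $\mathcal H^p_{L,\alpha}$ consists of the maps with $\|g(u)-g(v)\|_p\le L\|u-v\|_p^\alpha$. We put $\mathcal H_\alpha=\bigcup_L\mathcal H^p_{L,\alpha}$.

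The Main Question of [1] asks for a worst-case rate and a universal rate. Both decrease with $L$, and we study their limits:
$$
W^p_{\mathcal C}(S,\alpha)=\inf_{L}\sup_{\varepsilon>0}\sup_{\mu\in\mathcal P(S)}\mathrm r_{\mathcal C-\mathcal H^p_{L,\alpha}}(\mu,\varepsilon),\qquad
U^p_{\mathcal C}(S,\alpha)=\inf_{L}\sup_{\varepsilon>0}\mathrm r_{\mathcal C-\mathcal H^p_{L,\alpha}}(S,\varepsilon).
$$
A single constant $L$ must serve all large block lengths, all sources and all error probabilities.

Partition $[0,1]$ into $2^j$ half-open dyadic intervals, closing the last one. Their products are the *$j$-cubes*. Let $Q_j(u)$ be the $j$-cube containing $u$, and let $N_j(A)$ be the number of $j$-cubes meeting $A$. Then $\overline{\dim}_BA=\limsup_j j^{-1}\log N_j(A)$. Put $h_j(S)=\lim_n n^{-1}\log N_j(\pi_nS)$. The upper metric mean dimension and the upper mean box dimension are
$$
\operatorname{mdim}_M(S)=\limsup_j\frac{h_j(S)}j,\qquad
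\operatorname{mdim}_B(S)=\lim_n\frac{\overline{\dim}_B\pi_nS}{n}.
$$

### 1.2 Previous results

The best general bounds I know of are those of Gutman and Śpiewak [1, 2]:
$$
\alpha\operatorname{mdim}_M(S)\le W^\infty_{\mathcal B}(S,\alpha),\tag{1}
$$
$$
\sup_{\varepsilon>0}\sup_\mu\inf_L\mathrm r_{\mathrm{LIN}-\mathcal H^\infty_{L,\alpha}}(\mu,\varepsilon)
\le\inf_L\mathrm r_{\mathrm{LIN}-\mathcal H^\infty_{L,\alpha}}(S,0)
\le\min\Big\{1,\frac{2\operatorname{mdim}_B(S)}{1-\alpha}\Big\}.\tag{2}
$$
The middle term of (2) also bounds $W^\infty_{\mathrm{LIN}}$ and $U^\infty_{\mathrm{LIN}}$. The journal version [2] treats the other $\ell^p$ norms and gives a Peano-curve upper bound for Borel compressors. It shows that (1) is tight for sparse subshifts, and that the 2 in the zero-error bound cannot be replaced by a smaller absolute constant.

When the Hölder constant is unrestricted, the work of Wu and Verdú [4] (see also [1]) gives
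$$
\alpha R_B(\mu,\varepsilon)\le \mathrm r_{\mathcal B-\mathcal H_\alpha}(\mu,\varepsilon)\le \mathrm r_{\mathrm{LIN}-\mathcal H_\alpha}(\mu,\varepsilon)\le \frac{R_B(\mu,\varepsilon)}{1-\alpha},\tag{3}
$$
where $R_B(\mu,\varepsilon)=\limsup_n n^{-1}\inf\{\overline{\dim}_BA:\mu_n(A)\ge1-\varepsilon\}$. Balka and Keleti [6] show that a compact $A\subset\mathbb R^n$ with $\alpha\overline{\dim}_BA<k$ lies in an $\alpha$-Hölder image of $[0,1]^k$, with a constant depending on $A$. Bounded Lipschitz constants were obtained in [5, Theorem 6] for i.i.d. discrete-continuous mixtures, with linear encoders that need not map cubes into cubes.

### 1.3 New results

For a probability measure $\nu$ on a cube, let
$$\bar d(\nu,u)=\limsup_j\frac{-\log\nu(Q_j(u))}{j}$$
be its upper local dimension. For a stationary $\mu$, put
$$
D(\mu)=\lim_n\frac1n\int\bar d(\mu_n,u)\,d\mu_n(u).
$$
The limit exists by Lemma 4. This is the *upper mean average local dimension* of [3]. That paper uses balls instead of dyadic cubes, which gives the same local dimension almost everywhere. Define
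$$
\Delta(S)=\max\Big\{\operatorname{mdim}_M(S),\ \sup_{\mu\in\mathcal P(S)}D(\mu)\Big\},
$$
$$
\Delta^*(S)=\sup_{\varepsilon>0}\ \inf\Big\{\frac{\overline{\dim}_BE}{m}:\ m\ge1,\ E\subset[0,1]^m\text{ compact},\ \inf_{\mu\in\mathcal P(S)}\mu_m(E)\ge1-\varepsilon\Big\}.
$$
Let $S_*$ be the closure of the union of the supports of all $\mu\in\mathcal P(S)$.

**Theorem 1 (exact rates).** Let $S$ be a subshift, $0<\alpha\le1$ and $1\le p\le\infty$.

(a) $W^p_{\mathcal B}(S,\alpha)=\alpha\Delta(S)$. The value is unchanged if the supremum over $\varepsilon$ is replaced by any fixed $\varepsilon\in(0,1)$.

(b) $U^p_{\mathcal B}(S,\alpha)=\alpha\Delta^*(S)$. Moreover $\Delta(S)\le\Delta^*(S)\le\operatorname{mdim}_B(S)$.

(c) For every ergodic $\mu$ and every $\varepsilon\in(0,1)$,
$$\inf_L\mathrm r_{\mathcal B-\mathcal H^p_{L,\alpha}}(\mu,\varepsilon)=\mathrm r_{\mathcal B-\mathcal H_\alpha}(\mu,\varepsilon)=\alpha D(\mu).$$

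(d) $\inf_L\mathrm r_{\mathcal B-\mathcal H^p_{L,\alpha}}(S,0)=\alpha\operatorname{mdim}_B(S_*)$.

**Theorem 2 (linear compressors).** For every subshift $S$ and $0<\alpha<1$,
$$
W^2_{\mathrm{LIN}}(S,\alpha)\le\min\Big\{1,\frac{\Delta(S)}{1-\alpha}\Big\},\qquad
U^2_{\mathrm{LIN}}(S,\alpha)\le\min\Big\{1,\frac{2\Delta^*(S)}{1-\alpha}\Big\}.
$$
For ergodic $\mu$ and $\varepsilon>0$, also $\inf_L\mathrm r_{\mathrm{LIN}-\mathcal H^2_{L,\alpha}}(\mu,\varepsilon)\le D(\mu)/(1-\alpha)$.

**Theorem 3 (sharpness).** Let $0<\alpha<1$, let $\rho\in(0,\frac12]$ be rational, and put $b=(1-\alpha)\rho$. There is a subshift $S$ over a countable alphabet with $\operatorname{mdim}_M(S)=\operatorname{mdim}_B(S)=b$ and the following properties.

(a) $W^2_{\mathrm{LIN}}(S,\alpha)=b/(1-\alpha)$.

(b) Some ergodic $\mu\in\mathcal P(S)$ satisfies $\mathrm r_{\mathrm{LIN}-\mathcal H^\infty_{L,\alpha}}(\mu,\varepsilon)\ge 2b/(1-\alpha)$ for all $L>0$ and all $\varepsilon\in(0,1)$. In particular, both inequalities in (2) are equalities.

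Section 6 shows that the gains can be as large as possible. In one example (1) gives $0$ and the true rate is $\alpha$. In another, the right side of (2) is $1$ and Theorem 2 gives $0$.

The converse bounds in Theorem 1 build on the ideas behind (1) and (3). The main new point is that they are attained with one Hölder constant. I do not obtain exact values at a fixed finite $L$. For linear compressors the results are sharp bounds rather than a formula.

### 1.4 Standard facts

Besides basic ergodic theory, we use the following.

- **Extension.** An $(L,\alpha)$-Hölder map, $\alpha\le1$, extends to the whole space with the same constants in two cases: from a subset of a metric space to $\mathbb R$ (McShane [10]), and from a subset of a Hilbert space to a Hilbert space (Minty [11]). Truncating coordinates to $[0,1]$ preserves the constants.
- **Volume.** A $\|\cdot\|_1$-ball of radius $\delta$ in $\mathbb R^k$ has volume
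$$(2k\delta)^k/k!\le(2e\delta)^k.\tag{4}$$
- **Linear compressors.** A matrix $F$ maps $[0,1]^n$ into $[0,1]^k$ exactly when its entries are nonnegative and its row sums are at most 1. We call such matrices *admissible*. They satisfy $\|Fz\|_\infty\le\|z\|_\infty$.

## 2. Typical sets that are small at every scale

**Lemma 4.** Let $\nu$ be a probability measure on $[0,1]^m$, and let $\mu\in\mathcal P(S)$.

(i) If $E$ is compact, then $\bar d(\nu,u)\le\overline{\dim}_BE$ for $\nu$-a.e. $u\in E$.

(ii) If $\nu\{u:\bar d(\nu,u)<t\}>1-\eta$, then some compact $E$ has $\nu(E)>1-\eta$ and $\overline{\dim}_BE\le t$.

(iii) Put $d_n(x)=\bar d(\mu_n,\pi_nx)$. Then $d_n/n$ converges a.e. to an invariant function $d_\mu$, and $\int d_\mu\,d\mu=D(\mu)$.

(iv) If $\mu'$ is $\mu$ conditioned on an invariant set of positive measure, then $d_{\mu'}=d_\mu$ holds $\mu'$-a.e.

*Proof.* (i) The $j$-cubes that meet $E$ and have mass below $1/(j^2N_j(E))$ have total mass at most $j^{-2}$. Apply Borel–Cantelli.

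(ii) For large $J$, the set $\{u:\nu(Q_j(u))\ge2^{-tj}\text{ for all }j\ge J\}$ has measure above $1-\eta$. It meets at most $2^{tj}$ $j$-cubes for each $j\ge J$. Take its closure, which has the same box dimension.

(iii) The $j$-cubes $Q\times Q'$ with $\mu_{n+m}(Q\times Q')<j^{-2}\mu_n(Q)\mu_m(Q')$ have total mass at most $j^{-2}$. By Borel–Cantelli,
$$d_{n+m}\le d_n+d_m\circ\sigma^n\quad\text{a.e.}$$
Also $0\le d_n\le n$ a.e., by (i). Apply Kingman's subadditive ergodic theorem and bounded convergence.

(iv) We have $\mu'_n\ll\mu_n$. By martingale convergence, $\mu'_n(Q_j(u))/\mu_n(Q_j(u))$ tends to the density, which is positive and finite $\mu'_n$-a.e. So the local dimensions agree $\mu'_n$-a.e. ∎

Write $P(S)=\sup_{\mu\in\mathcal P(S)}D(\mu)$. Conditioning on the sets $\{d_\mu>s\}$ gives two consequences:
$$
d_\mu\le P(S)\ \text{ a.e., for every }\mu\in\mathcal P(S);\tag{5}
$$
$$
\text{for each }s<P(S),\text{ some }\mu\in\mathcal P(S)\text{ has }d_\mu>s\text{ a.e.}\tag{6}
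$$

Call a compact set $A\subset[0,1]^n$ **$(s,C)$-thin** if
$$\log N_j(A)\le n(sj+C)\quad\text{for all }j\ge0.$$

**Proposition 5.** Let $0<\varepsilon<1$. For $s>\operatorname{mdim}_M(S)$ put
$$C_s=1+\sup_{j\ge0}(h_j(S)-sj)<\infty.$$
Each of the following holds for all sufficiently large $n$, with constants independent of $n$.

(a) If $s>\Delta(S)$ and $\mu\in\mathcal P(S)$, some $(s,C_s)$-thin set has $\mu_n$-measure at least $1-\varepsilon$.

(b) If $s>\Delta^*(S)$, then for some $C$, a single $(s,C)$-thin set has $\mu_n$-measure at least $1-\varepsilon$ for all $\mu\in\mathcal P(S)$. If also $s>\operatorname{mdim}_M(S)$, one may take $C=C_s$.

(c) If $\mu$ is ergodic and $s>D(\mu)$, then for some $C$, an $(s,C)$-thin set has $\mu_n$-measure at least $1-\varepsilon$.

(d) If $s>\operatorname{mdim}_B(S)$, then $\pi_nS$ is $(s,C)$-thin for some $C$.

The key point is that $C_s$ depends on neither $\mu$ nor $\varepsilon$.

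*Proof.* Suppose that $E\subset[0,1]^m$ is compact, $\eta>0$, and $\overline{\dim}_B(E)/m<t<s-\eta$. Cut $u\in[0,1]^n$ into $\lfloor n/m\rfloor$ consecutive $m$-blocks and a remainder. Let $E^{(n)}$ be the compact set of those $u$ for which at most a fraction $\eta$ of the blocks lie outside $E$. By Markov's inequality, every stationary $\mu$ satisfies
$$
\mu_n(E^{(n)})\ge1-\mu_m(E^c)/\eta.\tag{7}
$$

Count separately the positions of the exceptional blocks, the blocks in $E$, the exceptional blocks, and the remainder. This shows that there is $J$ such that, for all $j,n\ge J$,
$$
\log N_j(E^{(n)})\le n+tnj+\eta nj+mj\le snj .
$$
For $j<J$ we trivially have $\log N_j\le nJ$. So $E^{(n)}$ is $(s,J)$-thin for $n\ge J$.

Now suppose also that $s>\operatorname{mdim}_M(S)$. For the finitely many $j<J$ and all large $n$,
$$\log N_j(\pi_nS)\le n(h_j(S)+1)\le n(sj+C_s).$$
Hence $E^{(n)}\cap\pi_nS$ is $(s,C_s)$-thin for large $n$. It satisfies (7) for every $\mu\in\mathcal P(S)$.

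It remains to choose $E$ and $\eta$.

In (a) and (c), choose $\eta$ with $d_\mu<s-2\eta$ a.e. This is possible by (5) in case (a), and because $d_\mu=D(\mu)$ a.e. in case (c). Lemma 4(iii) and (ii) then give $m$ and $E$ with $\overline{\dim}_BE\le(s-2\eta)m$ and $\mu_m(E^c)\le\eta\varepsilon$.

In (b), for small $\eta$, the definition of $\Delta^*$ gives one such $E$ for all $\mu$.

In (d), take $E=\pi_mS$ with $m$ large and $\eta$ small. Then $\pi_nS\subset E^{(n)}$. ∎

## 3. Borel compressors

The next lemma is a version of the Balka–Keleti theorem [6] with a constant independent of the dimension. As in their proof, we pass through an ordered tree and the unit interval.

**Lemma 6.** Let $s>0$, $C\ge0$, $0<\alpha\le1$ and $R>\alpha s$. There is $L$ such that the following holds for all large $n$, with $k=\lceil Rn\rceil$. Every $(s,C)$-thin set $A\subset[0,1]^n$ has a code with $f$ Borel, $g\circ f=\mathrm{id}$ on $A$, and
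$$\|g(u)-g(v)\|_\infty\le L\|u-v\|_1^\alpha.$$
In particular, $g\in\mathcal H^p_{L,\alpha}$ for every $p$.

*Proof.* Choose $q\ge2$ so large that $\lambda=1-\log(8e)/\log q$ satisfies $\lambda R>\alpha s$. Let $n$ be so large that $\lambda R\ge\alpha(s+1/n)$.

*Step 1: from $A$ to $[0,1)$.* Order the $j$-cubes meeting $A$, inductively in $j$, so that cubes with different parents are ordered as their parents are. Let $\rho_j(x)\in\{0,\dots,N_j(A)-1\}$ be the rank of $Q_j(x)$. Define the Borel map
$$
\theta(x)=\sum_{j\ge1}2^{-j-n(sj+C)}\rho_j(x)\in[0,1).
$$
If $\rho_j(x)<\rho_j(y)$ for one $j$, then $\rho_i(x)\le\rho_i(y)$ for all $i$. Therefore
$$
Q_j(x)\ne Q_j(y)\ \Longrightarrow\ |\theta(x)-\theta(y)|\ge2^{-j-n(sj+C)}.\tag{8}
$$

*Step 2: from $[0,1)$ to $[0,1]^k$.* Take a maximal $(2/q)$-separated set $\{w_0,\dots,w_{K-1}\}$ in $([0,\frac12]^k,\|\cdot\|_1)$. By (4), $K(4e/q)^k\ge2^{-k}$, so $K\ge q^{\lambda k}$. For $t\in[0,1)$ with base-$K$ digits $t_1,t_2,\dots$, put
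$$c(t)=\sum_{i\ge1}q^{1-i}w_{t_i}\in[0,1]^k.$$
If $t$ and $t'$ first differ at digit $i$, then $|t-t'|\le K^{1-i}$, and
$$
\|c(t)-c(t')\|_1\ge2q^{-i}-\tfrac12\sum_{l>i}q^{1-l}\ge q^{-i}\ge q^{-1}|t-t'|^{1/(\lambda k)}.\tag{9}
$$

*Step 3: the code.* Let $f=c\circ\theta$ on $A$, and $f=0$ elsewhere. For distinct $x,y\in A$, choose $j\ge1$ with $2^{-j}<\|x-y\|_\infty\le2^{1-j}$. By (8) and (9),
$$
\|f(x)-f(y)\|_1\ge q^{-1}2^{-((s+1/n)j+C)/(\lambda R)}\ge q^{-1}2^{-C/(\lambda R)}\,2^{-j/\alpha}.
$$
Thus $\|x-y\|_\infty\le L\|f(x)-f(y)\|_1^\alpha$ with $L=2(q2^{C/(\lambda R)})^\alpha$. Extend each coordinate of $(f|_A)^{-1}$ by McShane's theorem, and truncate to $[0,1]$. ∎

### Proof of Theorem 1

Fix $\varepsilon\in(0,1)$. For a code with an $\alpha$-Hölder decoder and error at most $\varepsilon$ under $\mu$, the compact set $A=g([0,1]^k)$ satisfies
$$
\mu_n(A)\ge1-\varepsilon,\qquad\overline{\dim}_BA\le k/\alpha.\tag{10}
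$$

**First converse.** Suppose $d_\mu>s$ a.e. Then $\mu\{d_n\le sn\}\to0$. But (10) and Lemma 4(i) give $\mu\{d_n\le k/\alpha\}\ge1-\varepsilon$. So $k>\alpha sn$ for large $n$, and
$$
\mathrm r_{\mathcal B-\mathcal H_\alpha}(\mu,\varepsilon)\ge\alpha s.\tag{11}
$$

**Second converse.** We prove (1) for each fixed $\varepsilon<1$ and each $p$. Fix $j$. Consider the compact invariant set
$$
Z=\big\{(x,a)\in S\times\{0,\dots,2^j-1\}^{\mathbb Z}:\ a_i2^{-j}\le x_i\le(a_i+1)2^{-j}\text{ for all }i\big\}.
$$
Its second projection is a finite-alphabet subshift of entropy at least $h_j(S)$. Take an ergodic measure of maximal entropy on it, lift it to an ergodic measure on $Z$, and project to an ergodic $\mu\in\mathcal P(S)$.

Given $Q_j(x_i)$, there are at most two possibilities for $a_i$. So the process $(Q_j(x_i))_i$ has entropy rate at least $h_j(S)-1$ under $\mu$. By the Shannon–McMillan–Breiman theorem and (10),
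$$\log N_j(A)\ge n(h_j(S)-1-o(1)).$$

Now let $g\in\mathcal H^p_{L,\alpha}$ and $T=\lceil(L2^j)^{1/\alpha}\rceil$. Cut $[0,1]^k$ into $T^k$ cubes of side $1/T$. The image of each has $\|\cdot\|_1$-diameter at most $2^{-j}$. The $j$-cubes meeting this image lie in a $\|\cdot\|_1$-ball of radius $2^{1-j}$, so by (4) there are at most $(4e)^n\le2^{4n}$ of them. Hence $\log N_j(A)\le k\log T+4n$, and
$$
\sup_\mu\mathrm r_{\mathcal B-\mathcal H^p_{L,\alpha}}(\mu,\varepsilon)\ge\limsup_j\frac{h_j(S)-5}{\log\lceil(L2^j)^{1/\alpha}\rceil}=\alpha\operatorname{mdim}_M(S).
$$
Together with (6) and (11), this gives
$$
\sup_\mu\mathrm r_{\mathcal B-\mathcal H^p_{L,\alpha}}(\mu,\varepsilon)\ge\alpha\Delta(S)\qquad\text{for all }L>0,\ \varepsilon\in(0,1).\tag{12}
$$

**Part (a).** Let $s>\Delta(S)$ and $R>\alpha s$. Proposition 5(a) and Lemma 6 give one $L$ for which the rate is at most $R$, for all $\mu$ and all $\varepsilon$. Combine this with (12).

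**Part (b).** The lower bound follows from (10). Taking $E=\pi_mS$ shows $\Delta^*\le\operatorname{mdim}_B$.

The first assertion of Proposition 5(b) and Lemma 6 give $\inf_L\mathrm r_{\mathcal B-\mathcal H^p_{L,\alpha}}(S,\frac12)\le\alpha\Delta^*$. By (12), $\Delta\le\Delta^*$. So every $s>\Delta^*$ exceeds $\operatorname{mdim}_M(S)$, and Proposition 5(b) holds with $C=C_s$. Lemma 6 now gives the upper bound with $L$ independent of $\varepsilon$.

**Part (c).** Here $d_\mu=D(\mu)$ a.e. Use (11), Proposition 5(c) and Lemma 6.

**Part (d).** For a zero-error universal code, the closed set $\pi_n^{-1}A$ has full measure for every $\mu$, so it contains $S_*$. By (10), $k\ge\alpha\overline{\dim}_B\pi_nS_*$. For the reverse inequality, apply Proposition 5(d) to $S_*$, then Lemma 6. ∎

## 4. Linear compressors in the Euclidean norm

A dense random matrix, rescaled to be admissible, contracts typical mean-zero vectors by a factor of order $\sqrt n$. It therefore does not give a uniform Hölder constant. We instead use heavy-tailed rows to control the $\ell^1$ norm, and add a few sparse rows to pass from $\ell^1$ to $\ell^2$. The heavy-tailed rows are in the spirit of stable sketches [9].

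Fix $\beta\in(1,2]$ and put $c_\beta=(\sum_{t\ge1}t^{-\beta})^{-1}$. Define the random row
$$
\phi=c_\beta\sum_{t\ge1}t^{-\beta}\xi_t\,e_{I_t},
$$
where the $\xi_t$ are uniform on $[0,1]$, the $I_t$ are uniform on $\{1,\dots,n\}$, and all are independent. Let $\Phi$ have $k$ independent such rows. It is always admissible.

**Lemma 7.** There is $K_\beta$, depending only on $\beta$, such that for all nonzero $z\in[-1,1]^n$ and all $\delta>0$,
$$\mathbb P(\|\Phi z\|_1\le\delta)\le\big(K_\beta\,\delta\,\|z\|_1^{-\beta}\big)^k.$$

*Proof.* Let $\vartheta(a)$ be the fraction of coordinates with $|z_i|\ge a$. We have $\int_0^1\vartheta(a)\,da=\|z\|_1$ and $\int_0^1(1-1/\beta)a^{-1/\beta}\,da=1$. So some $a\in(0,1]$ satisfies
$$\vartheta(a)\ge(1-1/\beta)\,a^{-1/\beta}\|z\|_1.$$

Let $\tau$ be the first $t$ with $|z_{I_t}|\ge a$. It is geometric, so $\mathbb E\tau^\beta\le(\mathbb E\tau^2)^{\beta/2}\le2\vartheta(a)^{-\beta}$.

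Condition on all the $I_t$ and on the $\xi_t$ with $t\ne\tau$. Then $\langle\phi,z\rangle$ is uniform on an interval of length at least $c_\beta a\tau^{-\beta}$. Its unconditional density is therefore at most
$$
\frac{\mathbb E\tau^\beta}{c_\beta a}\le\frac{2}{c_\beta(1-1/\beta)^\beta}\,\|z\|_1^{-\beta}.
$$
Independence of the rows and (4) finish the proof. ∎

Call a compact set $Z\subset[-1,1]^n$ **$(s,C)$-coverable** if, for each $j\ge0$, it is covered by at most $2^{n(sj+C)}$ sets of $\|\cdot\|_\infty$-diameter at most $2^{1-j}$. If $A$ is $(s,C)$-thin, then $x-A$ is $(s,C)$-coverable for $x\in A$, and $A-A$ is $(2s,2C)$-coverable.

**Lemma 8.** Let $s>0$, $C\ge0$, $0<\alpha'<1$, $R>s/(1-\alpha')$ and $k=\lceil Rn\rceil$. There are $\beta$, $L_1$ and a sequence $\omega_n\to0$ with the following property. For every $(s,C)$-coverable $Z$, with probability at least $1-\omega_n$,
$$\|z\|_1\le L_1\|\Phi z\|_1^{\alpha'}\quad\text{for all }z\in Z.$$

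*Proof.* We use a union bound over dyadic shells, as in Hunt and Kaloshin [8]. Put $\lambda=1-s/R>\alpha'$. Choose $\beta\in(1,2]$ with $\kappa=\lambda/\alpha'-\beta>0$, and choose $j_0\in\mathbb N$ with $2^{\lambda j_0}\ge4K_\beta2^{C/R}$.

For $i\ge1$, let $Z_i=\{z\in Z:2^{-i}<\|z\|_1\le2^{1-i}\}$ and $j=\lceil i/\alpha'\rceil+j_0$. In each set of the $j$-th cover that meets $Z_i$, fix a representative from $Z_i$.

If some $z\in Z_i$ has $\|\Phi z\|_1\le2^{1-j}$, then by admissibility its representative $z'$ has $\|\Phi z'\|_1\le2^{2-j}$. By Lemma 7 and $n\le k/R$, this has probability at most
$$
2^{n(sj+C)}\big(4K_\beta2^{\beta i-j}\big)^k\le\big(4K_\beta2^{C/R}2^{\beta i-\lambda j}\big)^k\le2^{-\kappa ik}.
$$
Put $\omega_n=\sum_{i\ge1}2^{-\kappa ik}$. Outside these events, every $z\in Z_i$ has $\|\Phi z\|_1>2^{-j_0-i/\alpha'}$. So $L_1=2^{1+\alpha'j_0}$ works. ∎

The next lemma is a form of the $\ell^q$ restricted isometry property of sparse matrices for $q<2$, due to Guruswami, Manohar and Mosheiff [7]. We include a short proof of the nonnegative version needed here.

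**Lemma 9.** Let $1<q<2$ and $0<\eta<\frac12$. There is $C_2$ such that, for all large $n$, some admissible $k'\times n$ matrix $\Psi$ with $n/C_2\le k'\le2\eta n$ satisfies
$$\|z\|_q\le C_2\big(\|\Psi z\|_q+\|z\|_1\big)\quad\text{for all }z\in\mathbb R^n.$$

*Proof.* Since $q-1<1$, there is an integer $t$ such that $\ell=\lceil t/\eta\rceil$ satisfies
$$(t-2)^{1/q}-(2\ell^{q-1})^{1/q}\ge1.\tag{13}$$
Take $t$ independent uniform orderings of $\{1,\dots,n\}$. Cut each into consecutive cells of size $\ell$, the last cell possibly smaller. There are $k'=t\lceil n/\ell\rceil$ cells, and $tn/\ell\le k'\le2\eta n$ for large $n$.

*Expansion.* Go through the elements of a set $X$ in any fixed order. Record a *collision* whenever an element lies in a cell that contains an earlier element. The number of collisions is $t|X|$ minus the number of cells meeting $X$, so it does not depend on the order.

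Let $\gamma=(16e2^t\ell^2)^{-1}$ and $|X|=u\le\gamma n$. Expose the $tu$ positions of the elements of $X$ one at a time. Each gives a collision with conditional probability at most $u\ell/(n-u)\le2u\ell/n$. So the probability that some $u$-element set has at least $2u$ collisions is at most
$$
(en/u)^u\,2^{tu}\,(2u\ell/n)^{2u}=(4e2^t\ell^2u/n)^u\le4^{-u}.
$$
Since $\sum_{u\ge1}4^{-u}<1$, we can fix cells for which every set of size $u\le\gamma n$ has at most $2u$ collisions. Let $H$ be the cell-element incidence matrix. Then $\Psi=H/\ell$ is admissible.

*Sparse vectors.* Suppose $z$ has $u\le\gamma n$ nonzero entries, labelled so that $|z_1|\ge\dots\ge|z_u|$. Let $c_i$ be the number of collisions at element $i$ in this order. Then $\sum_{i\le v}c_i\le2v$ for every $v\le u$. Summation by parts gives $\sum_ic_i|z_i|^q\le2|z|_q^q$.

Write $Hz=y+y'$, where $y$ retains only the earliest entry in each cell. Then, using Hölder's inequality for $y'$,
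$$
|y|_q^q=\sum_i(t-c_i)|z_i|^q\ge(t-2)|z|_q^q,\qquad
|y'|_q^q\le\ell^{q-1}\sum_ic_i|z_i|^q\le2\ell^{q-1}|z|_q^q.
$$
By (13), $|Hz|_q\ge|z|_q$. Since $k'\le n$, it follows that $\|z\|_q\le\ell\|\Psi z\|_q$.

*General vectors.* Write $z=z'+z''$, where $z'$ keeps the entries of modulus greater than $\|z\|_1/\gamma$. There are at most $\gamma n$ of these. Hence
$$
\|z\|_q\le\ell\|\Psi z'\|_q+\|z''\|_\infty\le\ell\|\Psi z\|_q+(\ell+1)\|z\|_1/\gamma.\qquad∎
$$

### Proof of Theorem 2

The identity code gives the bound 1.

Fix $s>0$, $C\ge0$, $R>s/(1-\alpha)$ and $\eta\in(0,\frac12)$. Choose $q\in(1,2)$ so close to 2 that $\alpha'=2\alpha/q$ satisfies $\alpha'<1$ and $R>s/(1-\alpha')$. Stack the matrices $\Phi$ and $\Psi$ of Lemmas 8 and 9. This gives an admissible random matrix $F$ with at most $(R+2\eta)n+1$ rows.

Each part contains at least a fixed fraction of the rows. So $\|\Phi z\|_1$ and $\|\Psi z\|_q$ are both at most $C_3\|Fz\|_2$, with $C_3$ independent of $n$. For $z\in[-1,1]^n$ we also have $\|z\|_2^2\le\|z\|_q^q$ and $\|Fz\|_2\le1$.

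Therefore, for each $(s,C)$-coverable $Z$, with probability at least $1-\omega_n$ every $z\in Z$ satisfies
$$
\|z\|_2\le\Big(C_2\big(\|\Psi z\|_q+L_1\|\Phi z\|_1^{\alpha'}\big)\Big)^{q/2}\le L\|Fz\|_2^{\alpha}.\tag{14}
$$
Here $L=(C_2(C_3+L_1C_3^{\alpha'}))^{q/2}$ depends only on $s,C,R,\eta,\alpha$.

Let $A$ be $(s,C)$-thin with $\mu_n(A)\ge1-\varepsilon/2$. Let $G_F$ be the set of $x\in A$ such that $\|x-y\|_2\le L\|F(x-y)\|_2^\alpha$ for all $y\in A$. This is a closed condition on $(F,x)$. Applying (14) to each $Z=x-A$ and using Fubini's theorem gives
$$\mathbb E\,\mu_n(G_F)\ge(1-\omega_n)(1-\varepsilon/2).$$
For large $n$, some $F$ therefore has $\mu_n(G_F)\ge1-\varepsilon$. On $G_F$, the map $F$ is injective with an $(L,\alpha)$-Hölder inverse. Minty's theorem and truncation extend this inverse to a decoder in $\mathcal H^2_{L,\alpha}$.

For $s>\Delta(S)$, Proposition 5(a) supplies such sets $A$ with $C=C_s$. Thus $L$ is independent of $\mu$ and $\varepsilon$, and $W^2_{\mathrm{LIN}}\le R+2\eta$. Let $\eta\downarrow0$, $R\downarrow s/(1-\alpha)$ and $s\downarrow\Delta(S)$. The ergodic statement follows in the same way from Proposition 5(c).

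For the universal rate, let $s>\Delta^*(S)\ge\operatorname{mdim}_M(S)$ and take $A$ from Proposition 5(b). Apply (14) to $Z=A-A$, with parameters $(2s,2C_s)$. The resulting code is exact on all of $A$, and $L$ is independent of $\varepsilon$. ∎

## 5. Sharpness: proof of Theorem 3

### The subshift

Write $\rho=w/m$ with integers $2w\le m$. Put
$$
\delta_l=2^{-l},\qquad a_l=\delta_l\lfloor l2^{(1-\alpha)l}\rfloor,\qquad G_l=\delta_l\mathbb Z\cap[-a_l,a_l].
$$
Then $a_l\to0$ and
$$a_l/\delta_l^\alpha\to\infty.\tag{15}$$
Choose $l_0$ with $a_l<\frac12$ for all $l\ge l_0$. The set $K=\bigcup_{l\ge l_0}G_l$ is countable, compact and symmetric.

The grids with $l\le j$ contain $O(j2^{(1-\alpha)j})$ points in total. The remaining grids lie in an interval of length $O(j2^{-\alpha j})$. Thus $\overline{\dim}_BK\le1-\alpha$. Define
$$
V=\big(K^w\times\{0\}^{m-w}\big)\ \cup\ \big(\{0\}^w\times K^w\times\{0\}^{m-2w}\big).
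$$
Let $S$ consist of all shifts of bi-infinite concatenations of words from $V$, with $\frac12$ added to each coordinate. Only differences matter below, so we suppress this constant.

Since $\overline{\dim}_BV\le w(1-\alpha)$, we have $\operatorname{mdim}_B(S)\le b$. For $j\ge l_0$ we have $h_j(S)\ge\rho\log|G_j|\ge bj$. By Theorem 1(b),
$$\operatorname{mdim}_M(S)=\Delta(S)=\operatorname{mdim}_B(S)=b.$$

For a probability measure $\nu$ on $V$, let $\mu^\nu$ be the law of a concatenation of independent $\nu$-words, shifted by a uniform phase in $\{0,\dots,m-1\}$. This measure is invariant and ergodic.

Consider a code with linear compressor $F$, decoder in $\mathcal H^p_{L,\alpha}$, and error at most $\varepsilon$ under $\mu^\nu$. By averaging, we can fix the phase and the contents of the at most two incomplete blocks so that the conditional error is at most $\varepsilon$. There remain $N\ge n/m-2$ independent complete blocks. The correctly decoded inputs form a set $\Gamma\subset V^N$ with
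$$
\nu^N(\Gamma)\ge1-\varepsilon,\qquad\|x-y\|_p\le L\|F(x-y)\|_p^\alpha\quad(x,y\in\Gamma).\tag{16}
$$
Here differences are padded with zeros to lie in $\mathbb R^n$.

### Proof of (a)

The upper bound is Theorem 2. For the lower bound, fix $L$ and $\gamma>0$. Put $\Lambda=|G_l|\delta_l\ge2a_l$ and $\zeta=\delta_l+L\delta_l^\alpha$. By (15), we can choose $l\ge l_0$ with
$$e^{2\pi}(\zeta/\Lambda)^\gamma<1.$$
Let $\nu$ be uniform on $G_l^w\times\{0\}^{m-w}$, and let $\varepsilon=\frac12$.

Suppose codes with $k\le(\rho-2\gamma)n$ exist for arbitrarily large $n$. Identify the $t=wN$ active coordinates with $\mathbb R^t$. For large $n$, the kernel $E$ of $F|_{\mathbb R^t}$ has dimension $d\ge\gamma n$.

The set $\widetilde\Gamma=\Gamma+[-\delta_l/2,\delta_l/2)^t$ has volume at least $\Lambda^t/2$. It lies in a Euclidean ball of radius $\Lambda\sqrt n$.

If two of its points differ by an element of $E$, their grid centres $x,y$ satisfy $\|F(x-y)\|_\infty\le\delta_l$. By (16), the two points are at Euclidean distance at most $\zeta\sqrt n$. So each slice of $\widetilde\Gamma$ parallel to $E$ lies in a ball of that radius.

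In any dimension $d$, a Euclidean ball of radius $r\sqrt n$ has volume at most $e^{\pi n}r^d$, because $\int e^{-\pi|x|_2^2}dx=1$. Fubini's theorem on $E\oplus E^\perp$ gives
$$
\tfrac12\Lambda^t\le e^{2\pi n}\zeta^d\Lambda^{t-d},\qquad\text{so}\qquad\tfrac12\le\big(e^{2\pi}(\zeta/\Lambda)^\gamma\big)^n.
$$
This fails for large $n$. Since $L$ and $\gamma$ were arbitrary, $W^2_{\mathrm{LIN}}\ge\rho$. ∎

### Proof of (b)

Let $\nu$ give positive mass to every point of the countable set $V$, and put $\mu=\mu^\nu$. Given $L$, use (15) to choose $l\ge l_0$ with
$$a_l>L(2\delta_l)^\alpha.\tag{17}$$
Suppose that, for some $\gamma>0$, codes with $k\le(2\rho-3\gamma)n$ and error at most $\varepsilon<1$ exist for arbitrarily large $n$. Let $T$ consist of the first $2w$ positions of each complete block. Then $|T|\ge k+2\gamma n$ for large $n$. Put $M=(a_l/\delta_l)^2/\gamma$, which does not depend on $n$.

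**Claim.** If $T'\subset T$ and $|T'|\ge k+\gamma n$, then some $z\in G_l^{T'}$ has at most $M$ nonzero entries and satisfies $\|z\|_\infty=a_l$ and $\|Fz\|_\infty\le\delta_l$.

*Proof of the claim.* Let $\Pi$ be the orthogonal projection onto the kernel of $F|_{\mathbb R^{T'}}$. Its trace is at least $\gamma n$, so its largest diagonal entry $\Pi_{ii}$ is at least $\gamma$. Put $v=\Pi e_i/\Pi_{ii}$. Since $|\Pi_{ij}|\le\sqrt{\Pi_{ii}\Pi_{jj}}\le\Pi_{ii}$, we have
$$Fv=0,\qquad\|v\|_\infty=v_i=1,\qquad|v|_2^2=1/\Pi_{ii}\le1/\gamma.$$
Obtain $z$ by rounding each entry of $a_lv$ toward zero to $\delta_l\mathbb Z$. Only entries with $|v_j|\ge\delta_l/a_l$ survive, and there are at most $M$ of them. The entry $z_i$ equals $a_l$. Admissibility gives $\|Fz\|_\infty\le\|z-a_lv\|_\infty\le\delta_l$. This proves the claim.

Apply the claim repeatedly, each time deleting from $T$ every block touched by the new vector. Each step deletes at most $2wM$ positions. We obtain vectors $z^1,\dots,z^h$, where $h=\lfloor\gamma n/(2wM)\rfloor$. They are supported on disjoint groups $J_1,\dots,J_h$ of at most $M$ blocks each.

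On $J_i$, write $z^i=u^i-v^i$. In each block, $u^i$ contains the first $w$ entries of $z^i$ and $-v^i$ contains the next $w$. Both $u^i$ and $v^i$ lie in $V^{J_i}$ and have entries in the finite set $G_l$. So both patterns have probability at least some $\kappa>0$ that is independent of $n$ and $i$.

Consider the pairs $(x,i)$ with $x\in\Gamma$ and $x|_{J_i}=u^i$. For each such pair, $x-z^i\in V^N$ and
$$\nu^N(\{x-z^i\})\ge\kappa\,\nu^N(\{x\}).$$

The map $(x,i)\mapsto x-z^i$ is injective on these pairs. Indeed, suppose $x-z^i=y-z^{i'}$. If $i=i'$, then $x=y$. If $i\ne i'$, then $\|x-y\|_\infty=a_l$ and $\|F(x-y)\|_\infty\le2\delta_l$, which contradicts (16) and (17).

Let $X(x)=\#\{i:x|_{J_i}=u^i\}$. Summing over the pairs gives
$$\int_\Gamma X\,d\nu^N\le1/\kappa.$$
But $X$ is a sum of $h$ independent indicators, each of mean at least $\kappa$. By Markov's and Chebyshev's inequalities,
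$$
\nu^N(\Gamma)\le\frac{2}{\kappa^2h}+\nu^N\{X<\kappa h/2\}\longrightarrow0 .
$$
This contradicts (16). Hence the rate is at least $2\rho=2b/(1-\alpha)$. ∎

This source has a countable alphabet, so $R_B(\mu,\varepsilon)=0$. Thus the Wu–Verdú upper bound in (3) fails when the Hölder constant must stay bounded in the supremum norm.

## 6. Examples

Let $\mathrm{Per}_m$ be the set of $m$-periodic sequences in $[0,1]^{\mathbb Z}$.

**Example A: the bound (1) can miss the whole rate.** Let
$$S=\Big\{\sum_{m\ge1}2^{-m}y^{(m)}:\ y^{(m)}\in\mathrm{Per}_m\Big\}.$$
This is a subshift. The sum of the first $j+1$ terms has period $(j+1)!$, and the tail lies in $[0,2^{-j-1}]$. So $N_j(\pi_nS)\le2^{j\,(j+1)!+n}$, and $\operatorname{mdim}_M(S)=0$.

Choose the $y^{(m)}$ independently and uniformly. The resulting measure $\mu$ is stationary. Each $\mu_n$ is absolutely continuous because of the summand $m=n$, so $D(\mu)=1$. Theorem 1 gives $W^p_{\mathcal B}=\alpha$, the same as for the full shift.

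In the other direction, the subshift of Theorem 3 has only atomic marginals, so $P(S)=0<\operatorname{mdim}_M(S)$. Both terms in the definition of $\Delta$ are therefore needed.

**Example B: $\Delta$ can be far below mean box dimension.** Let $S=\bigcup_{m\ge1}2^{-m}\mathrm{Per}_m$. This is a subshift contained in that of Example A, so $\operatorname{mdim}_M(S)=0$. For any invariant measure, Lemma 4(i) gives $d_n\le m$ a.e. on $2^{-m}\mathrm{Per}_m$. Hence $\Delta(S)=0$.

The uniform measure on $2^{-m}\mathrm{Per}_m$ has an absolutely continuous $m$-marginal. So $\Delta^*(S)=\operatorname{mdim}_B(S)=1$. Thus $W^2_{\mathrm{LIN}}=W^p_{\mathcal B}=0$, while $U^p_{\mathcal B}=\alpha$ and the right side of (2) equals 1.

**Example C: $D(\mu)$ cannot be replaced by information dimension, even for i.i.d. sources.** Define $X\in[0,1]$ by its binary digits. The first digit is zero. Independently for each $l\ge1$, the digits in positions $l!<i\le(l+1)!$ are fair and independent with probability $p_l=1/\log(l+2)$, and are all zero otherwise.

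Since $p_l\to0$ and the first $j$ digits meet $o(j)$ blocks, their entropy is $o(j)$. So $X$ has information dimension 0.

Let $\mu$ be the law of i.i.d. copies of $X$, and fix $n$. The events "block $l$ is nonzero in all $n$ copies" are independent. Their probabilities are at least $(p_l/2)^n$, so almost surely infinitely many occur. For each such $l$,
$$\mu_n\big(Q_{(l+1)!}(\pi_nx)\big)\le2^{-n((l+1)!-l!)}.$$
Thus $d_n=n$ a.e. and $D(\mu)=1$. By Theorem 1(c), this source requires rate 1 under Lipschitz decoding.
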